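\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\perm}[1]{\langle #1\rangle}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\poly}{\mathsf{poly}}

\begin{document}

\title{Sparse interpolation in the Schubert basis:\\ optimal query complexity and oracle-free algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
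\maketitle

\begin{abstract}
Mukhopadhyay and Qiao showed that a black-box polynomial in $n$ variables, of degree at most $d$ and with at most $m$ terms in the Schubert basis, can be interpolated in deterministic polynomial time, given an oracle that evaluates Schubert polynomials. Their algorithm uses $O(m^4n^4d^2)$ evaluation points.

We show that $2m$ points suffice. The points depend only on $n$ and $m$, no degree bound is needed, and the oracle is called at most once per term. The number $2m$ is optimal for nonadaptive algorithms. With adaptive queries and a degree bound, the optimum is $m+1$.

We then remove the oracle in three settings. For all $n,d,m$, all but an $\epsilon$ fraction of supports can be interpolated without it, whatever the coefficients, in time polynomial also in $1/\epsilon$. Every support can be found without it when the coefficients are long random integers. For double Schubert polynomials it is never needed. Whether it can be removed for every input in the ordinary Schubert basis remains open.
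\end{abstract}

\section{Introduction}

\paragraph{Sparse interpolation.}
In sparse interpolation we are given a black box for a polynomial $f\in\Z[x_1,\dots,x_n]$ that has at most $m$ terms in some basis, and we must list these terms. For the monomial basis, the algorithm of Ben-Or and Tiwari \cite{BT88} is the model solution. It reads $f$ at $2m$ points fixed in advance and needs no bound on the degree or the coefficients. No nonadaptive algorithm can use fewer points.

Their method rests on the fact that a monomial takes a geometric progression of points to a geometric progression of values. Its extensions to other bases use similar exact identities; see Hubert and Singer \cite{HS} for a discussion, and for the case of Weyl characters.

\paragraph{Schubert polynomials.}
The Schubert polynomials $Y_\bv$, $\bv\in\N^n$, of Lascoux and Sch\"utzenberger form a basis of $\Z[x_1,\dots,x_n]$ that contains the Schur polynomials. The degree of $Y_\bv$ is $|\bv|=\sum_i v_i$. We put $V_{n,d}=\{\bv\in\N^n:|\bv|\le d\}$. We call $f$ \emph{$m$-sparse} if
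\[
f=\sum_{\bv\in\Gamma}a_\bv Y_\bv,\qquad a_\bv\in\Z\setminus\{0\},\qquad |\Gamma|\le m .
\]
The set $\Gamma$ is the \emph{support} of $f$, and we write $\|\ba\|=\sum_\bv|a_\bv|$.

Barvinok and Fomin \cite{BF97} gave a randomized interpolation algorithm for the Schur basis. Mukhopadhyay and Qiao \cite[Theorem 1]{MQ} gave a deterministic one for the whole Schubert basis. It takes a degree bound $d$ and runs in time $\poly(n,d,m,\log\|\ba\|)$, using a \emph{Schubert oracle} that returns $Y_\bv(\bp)$ for $\bv,\bp\in\N^n$. They place this evaluation problem in $\#\mathrm{P}$, and no polynomial-time algorithm for it is known. To our knowledge their theorem has not been improved since. The recent bounds of Samuel \cite{Sam} concern the multiplication of two given Schubert polynomials, which is a different problem.

\paragraph{Our results.}
Our first theorem gives the Schubert basis the guarantees of Ben-Or and Tiwari. Running times count bit operations, including those needed to write a query and read its answer.

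\begin{theorem}\label{thm:main}
Given $n$ and $m$, one can compute in time $\poly(n,m)$ points $\bp_1,\dots,\bp_{2m}\in\N^n$ with the following property. A deterministic algorithm with a Schubert oracle recovers the expansion of any $m$-sparse $f$ from $f(\bp_1),\dots,f(\bp_{2m})$, in time $\poly(n,m,\deg f,\log\|\ba\|)$. It calls the oracle only on polynomials $Y_\bv$ that occur in $f$, and at most once on each.
\end{theorem}

\begin{theorem}\label{thm:queries}
Let $d$ be given, with $|V_{n,d}|\ge 2m$. The least number of queries at integer points with which a deterministic algorithm can interpolate all $m$-sparse polynomials of degree at most $d$ is $2m$ if the queries are nonadaptive, and $m+1$ if they are adaptive. The lower bounds allow unlimited computation. The upper bounds are attained in polynomial time with a Schubert oracle.
\end{theorem}

The remaining hypothesis is the oracle. We remove it for almost all supports, in every range of the parameters.

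\begin{theorem}\label{thm:support}
There is a deterministic algorithm, using no oracle, that takes $n,d,m$, a number $0<\epsilon<1$, and a black box for an $m$-sparse $f$ of degree at most $d$. It runs in time $\poly(n,d,m,1/\epsilon,\log\|\ba\|)$, and every term $a_\bv Y_\bv$ that it outputs is a term of $f$. For all but an $\epsilon$ fraction of the $m$-element sets $\Gamma\subseteq V_{n,d}$, it outputs the whole expansion of every $f$ whose support lies in $\Gamma$.
\end{theorem}

If instead the support is arbitrary and the coefficients are random, we can still find the support.

\begin{theorem}\label{thm:coeff}
There are a polynomial $\kappa=\kappa(n,d,m)$ and a deterministic polynomial-time algorithm, using no oracle, with the following property. Let $\Gamma\subseteq V_{n,d}$ with $|\Gamma|\le m$, and let $H\ge1$ be an integer. For all but a $2^{\kappa}/H$ fraction of the vectors $\ba\in\{1,\dots,H\}^\Gamma$, the algorithm outputs $\Gamma$ when given $n,d,m$ and a black box for $\sum_{\bv\in\Gamma} a_\bv Y_\bv$.
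\end{theorem}

For the double Schubert polynomials $Y_\bv(\bx;\by)$ there are no exceptions.

\begin{theorem}\label{thm:double}
Given $n,d,m$ and a black box for $f(\bx;\by)=\sum_{\bv\in\Gamma}a_\bv Y_\bv(\bx;\by)$, where $a_\bv\in\Z$, $\Gamma\subseteq V_{n,d}$ and $|\Gamma|\le m$, this expansion can be computed deterministically, with no oracle, in time $\poly(n,d,m,\log\|\ba\|)$.
\end{theorem}

The statement one would most like is Theorem~\ref{thm:support} with no exceptional supports. We neither prove nor refute it. Theorem~\ref{thm:double} does not imply it, because a black box for $f(\bx;0)$ gives no evident access to $f(\bx;\by)$.

\paragraph{Applications.}
In Theorem~\ref{thm:main} the oracle is needed only for the terms of $f$. So it can be dropped whenever those terms are easy to evaluate. In particular, the Jacobi--Trudi formula shows that a symmetric polynomial with at most $m$ Schur terms can be recovered from $2m$ fixed values in deterministic polynomial time, with no oracle and no degree bound.

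\paragraph{Our techniques.}
Schubert polynomials do not take geometric progressions to geometric progressions, but they do so approximately at a prime. We choose the points so that two approximations hold at once. At many auxiliary primes, the valuation of $Y_\bv(\bp_j)$ is exactly linear in $j$. This gives uniqueness in all degrees, and a bound on the degree in terms of the data. At the prime $3$, the values are close to a geometric progression. This lets us run Prony's method modulo a power of $3$.

For Theorem~\ref{thm:support} we use divided differences, which send a Schubert polynomial to another one or to zero. A divided difference that costs polynomially many queries usually isolates a chosen term of a random support. In the ranges where our argument does not show this, the terms can be evaluated directly. Theorem~\ref{thm:coeff} uses the orthogonal lattice method of Nguyen and Stern \cite{NS99}. Theorem~\ref{thm:double} uses the vanishing property of double Schubert polynomials to test prefixes of an index.

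\paragraph{Comparison with earlier algorithms.}
The algorithm of \cite{MQ} interpolates $f$ densely along $O(m^2n)$ curves, in degree $O(m^2n^3d^2)$ on each, and takes a majority vote. We keep two of its ingredients: the triangularity of the Schubert basis, and the weight vectors of Klivans and Spielman \cite{KS01}. We attach each weight vector to a prime instead of a curve, so that all of them share the same $2m$ points.

For the monomial basis, $p$-adic methods appear in the work of Avenda\~no, Krick and Pacetti \cite{AKP}, and recovery from one large value in that of Huang and Gao \cite{HG}. Our nonadaptive lower bound is the argument of \cite{BT88}. The estimate in Case~3 of Theorem~\ref{thm:support} is a crude analogue, for random codes, of the bounds on weak-order comparability by Hammett and Pittel \cite{HP} and Boretsky et al.\ \cite{B+}. It uses the familiar device of covering an antichain by grid cells.

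\paragraph{Organization.}
Section~\ref{sec:prel} collects preliminaries. Section~\ref{sec:tri} gives the $2m$-point algorithm for a general triangular basis. Section~\ref{sec:opt} deduces Theorems~\ref{thm:main} and~\ref{thm:queries}. Section~\ref{sec:free} proves Theorems~\ref{thm:support} and~\ref{thm:coeff}, and Section~\ref{sec:double} proves Theorem~\ref{thm:double}.

\section{Preliminaries}\label{sec:prel}

\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$ and $\rho=(n,n-1,\dots,1)$. The $\ell$-adic valuation is $\nu_\ell$. The sum of the absolute values of the monomial coefficients of $g$ is $\|g\|_1$. We assume $n,m\ge1$, and $d\ge1$ when a degree bound is given.

\paragraph{Codes and permutations.}
For a permutation $w$ let $\Inv(w)=\{(i,j):i<j,\ w(i)>w(j)\}$ and $|w|=|\Inv(w)|$. Its \emph{code} $\bv$ has entries $v_i=|\{j:(i,j)\in\Inv(w)\}|$. We write $w=\perm{\bv}$ and $Y_w=Y_\bv$. The codes in $\N^n$ correspond to the permutations with no descent after position $n$, and $\perm{\bv}\in S_{n+|\bv|}$. The definition gives, for $i<j$,
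\begin{equation}\label{eq:code}
v_i\ge v_j+(j-i)\ \Longrightarrow\ (i,j)\in\Inv(w)\ \Longrightarrow\ v_i>v_j .
\end{equation}
In particular, $i$ is a descent of $w$ exactly when $v_i>v_{i+1}$.

\paragraph{Schubert polynomials.}
Let $s_i$ be the transposition $(i,i+1)$, and let $\partial_i g=(g-s_ig)/(x_i-x_{i+1})$. For a reduced word $\sigma=s_{i_1}\cdots s_{i_r}$ put $\partial_\sigma=\partial_{i_1}\cdots\partial_{i_r}$. Parts (1) and (2) below are in \cite{Mac}, part (3) is in \cite{FS94}, and part (4) is proved in \cite[Section 5]{MQ}.

\begin{fact}\label{fact:schub}
Let $\bv\in\N^n$ and $w=\perm{\bv}$.
\begin{enumerate}
\item $Y_\bv$ is homogeneous of degree $|\bv|$. It equals $\bx^\bv$ if $v_1\ge\dots\ge v_n$.
\item $\partial_\sigma Y_w=Y_{w\sigma^{-1}}$ if $\Inv(\sigma)\subseteq\Inv(w)$, and $\partial_\sigma Y_w=0$ otherwise.
\item Form a word of $n$ blocks, the $i$th being $s_{n+|\bv|-1},\dots,s_{i+1},s_i$. Give each letter of block $i$ the weight $x_i$. Then $Y_\bv$ is the sum, over the subwords that are reduced words for $w$, of the product of the weights. In particular $\|Y_\bv\|_1\le 2^{n(n+|\bv|)}$.
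\item The coefficient of $\bx^\bv$ in $Y_\bv$ is $1$. Every monomial $\bx^\bu$ of $Y_\bv$ satisfies $u_1+\dots+u_k\ge v_1+\dots+v_k$ for all $k\in[n]$.
\end{enumerate}
\end{fact}

A \emph{Young subgroup} of $S_n$ is a subgroup generated by some of the $s_i$.

\begin{lemma}\label{lem:eval}
Let $\bp\in\N^n$ have distinct coordinates. In both parts below, the time is also polynomial in the bit length of the numbers supplied.
\begin{enumerate}
\item If $\sigma$ lies in a Young subgroup $G$, then $(\partial_\sigma g)(\bp)$ can be computed from the values of $g$ on the $G$-orbit of $\bp$ in time $\poly(n,|G|)$.
\item $Y_\bv(\bp)$ can be computed in time polynomial in $n$, $|\bv|$ and $\min\{2^{|\bv|},\,|V_{n,|\bv|}|,\,n!\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Keep a table of values on the orbit, and apply the letters of a reduced word one at a time.

(2) Let $w=\perm{\bv}$. Scan the word in Fact~\ref{fact:schub}(3). For each permutation $w'$, keep the total weight of the partial subwords after which $w'$ remains to be spelled. Such a $w'$ has $\Inv(w')\subseteq\Inv(w)$. So there are at most $2^{|\bv|}$ of them, and their codes lie in $V_{n,|\bv|}$.

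For the bound $n!$, sort $w(1),\dots,w(n)$ into decreasing order. The result is $w\sigma$ for some $\sigma\in S_n$, and its code $\bu$ is decreasing. By Fact~\ref{fact:schub}(1,2) we have $Y_w=\partial_\sigma\bx^\bu$, and part (1) applies.
\end{proof}

\section{Sparse interpolation in a triangular basis}\label{sec:tri}

\subsection{Triangular bases and the evaluation points}

The following is a variant of the interpolation-friendly bases of \cite{MQ}.

\begin{definition}
A family $(t_\bv)_{\bv\in\N^n}$ in $\Z[\bx]$ is \emph{triangular} if it has the property in Fact~\ref{fact:schub}(4), and both $\deg t_\bv$ and $\log_2\|t_\bv\|_1$ are at most $cn^c(|\bv|+1)$ for a fixed constant $c$.
\end{definition}

Let $\omega_1>\dots>\omega_n>0$ be integers. Summation by parts gives
\begin{equation}\label{eq:lead}
\omega\cdot\bu\ge\omega\cdot\bv+1\qquad\text{for every monomial $\bx^\bu\ne\bx^\bv$ of $t_\bv$.}
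\end{equation}

\paragraph{Weights.}
Let $T=3nm^2$, and take a prime $P$ with $T<P\le2T$. For $k\in[T]$ and $i\in[n]$ put
\[
\omega^{(k)}_i=\sum_{r=i}^n\,(k^{r-1}\bmod P).
\]
Each $\omega^{(k)}$ is positive and strictly decreasing. Any $n$ of these vectors are linearly independent over $\Q$, because their successive differences form a Vandermonde matrix modulo $P$.

Say that $k$ \emph{separates} a set $U$ of codes if the numbers $\omega^{(k)}\cdot\bv$, $\bv\in U$, are distinct. A nonzero vector is orthogonal to at most $n-1$ of the $\omega^{(k)}$. So if $|U|\le2m$, at least $T-(n-1)\binom{2m}{2}\ge nm$ indices separate $U$, however large its elements are.

\paragraph{Points.}
For an integer constant $c_0$ fixed below, put
\[
\delta=c_0(nm)^2,\qquad E=3^\delta,\qquad \eta=2n\delta,\qquad h=m\eta,\qquad R=6h .
\]
Let $\ell_1,\dots,\ell_T$ be the first $T$ primes greater than $3$. Let $\xi_i$ be the least positive integer with
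\[
\xi_i\equiv 4^{E^{2(i-1)}}\pmod{3^R},\qquad
\xi_i\equiv \ell_k^{\omega^{(k)}_i}\pmod{\ell_k^{\omega_i^{(k)}+1}}\quad(k\in[T]).
\]
For $j\in[2m]$ define
\[
\bp_j=\bigl(3^{R\rho_1}\xi_1^{\,j},\dots,3^{R\rho_n}\xi_n^{\,j}\bigr).
\]
These points can be computed in time $\poly(n,m)$, and each has distinct coordinates. Their bit length is at most $c_0\,\poly(n,m)$. Hence we can compute a positive integer $L\le c_0\,\poly(n,m)$ with
\[
|t_\bv(\bp_j)|\le 2^{L(|\bv|+1)}\qquad\text{for all $\bv$ and $j$.}
\]
We fix $c_0$ so large that, for all $n$ and $m$,
\begin{equation}\label{eq:E}
E\ge (L+1)^m\qquad\text{and}\qquad E\ge(2mT)^{nm}.
\end{equation}

Put $e(\bv)=\sum_i v_iE^{2(i-1)}$ and $\theta_\bv=4^{e(\bv)}$. Applying \eqref{eq:lead} to $\omega^{(k)}$ and to $\rho$ gives the two properties we need:
\begin{align}
\nu_{\ell_k}\bigl(t_\bv(\bp_j)\bigr)&=j\,\omega^{(k)}\cdot\bv, \label{eq:val}\\
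3^{-R\,\rho\cdot\bv}\,t_\bv(\bp_j)&\equiv\theta_\bv^{\,j}\pmod{3^R}. \label{eq:geo}
\end{align}

\subsection{Uniqueness, and a bound on the degree}

For an ordered set $U$ of $s$ codes and $1\le j\le 2m-s+1$, let $\Delta_j(U)$ be the determinant of the matrix $(t_\bv(\bp_i))$ with $j\le i<j+s$ and $\bv\in U$.

\begin{lemma}\label{lem:minor}
If $k$ separates $U$, then $\Delta_j(U)\neq0$, and $\nu_{\ell_k}(\Delta_j(U))$ is an affine function of $j$ with slope $\sum_{\bv\in U}\omega^{(k)}\cdot\bv$. Consequently, a nonzero rational combination of $s\le2m$ of the $t_\bv$ cannot vanish at all of $\bp_1,\dots,\bp_s$.
\end{lemma}

\begin{proof}
By \eqref{eq:val}, the term of the determinant given by a bijection $\tau:U\to\{0,\dots,s-1\}$ has valuation $\sum_\bv(j+\tau(\bv))\,\omega^{(k)}\cdot\bv$. By the rearrangement inequality, a unique $\tau$ minimizes this sum, and it does not depend on $j$. For the last claim, recall that every set of at most $2m$ codes is separated by some $k$.
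\end{proof}

For the rest of this section let $f=\sum_{\bv\in\Gamma}a_\bv t_\bv$, with nonzero integer coefficients and $|\Gamma|\le m$. Let $B$ be $m^2$ plus the largest bit length of the $f(\bp_j)$.

Let $S$ be a set of $s<m$ codes. For $1\le j\le2m-s$, let $b_j$ be the determinant whose rows are indexed by $\bp_j,\dots,\bp_{j+s}$ and whose columns hold the values of the $t_\bu$, $\bu\in S$, and of $f$. Call $\bv\in\N^n\setminus S$ a \emph{candidate} for $S$ if there are $n$ distinct indices $k$, each with an index $j=j(k)$, such that $b_jb_{j+1}\ne0$ and
\begin{equation}\label{eq:cand}
\omega^{(k)}\cdot\Bigl(\bv+\sum_{\bu\in S}\bu\Bigr)=\nu_{\ell_k}(b_{j+1})-\nu_{\ell_k}(b_j).
\end{equation}
Each choice of indices determines at most one $\bv$. So there are at most $(2mT)^n$ candidates. Call a set \emph{reachable} if it arises from $\emptyset$ by adding, at most $m$ times, a candidate for the current set.

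\begin{lemma}\label{lem:reach}
The set $\Gamma$ is reachable. Every element $\bv$ of a reachable set has $|\bv|<EB$.
\end{lemma}

\begin{proof}
Let $S\subsetneq\Gamma$, $s=|S|$ and $r=|\Gamma\setminus S|$. We show that some element of $\Gamma\setminus S$ is a candidate for $S$. By linearity,
\[
b_j=\sum_{\bv\in\Gamma\setminus S}a_\bv\,\Delta_j(S\cup\{\bv\}).
\]
Let $k$ separate $\Gamma$. By Lemma~\ref{lem:minor}, the $\ell_k$-adic valuations of the $r$ summands are affine functions of $j$ with distinct slopes. Their minimum is attained by only one of them, except at no more than $r-1$ real values of $j$. There are $2m-s\ge2r$ indices $j$, so two indices have the same unique minimizer $\bv$. The set where $\bv$ is the unique minimizer is an interval, so it contains two consecutive indices $j,j+1$. For these, \eqref{eq:cand} holds. At least $nm$ indices $k$ separate $\Gamma$, so some $\bv$ arises for $n$ of them. This $\bv$ is a candidate.

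For the bound, put $X(S)=B+\sum_{\bu\in S}(|\bu|+1)$. If $\bv$ is any candidate for any $S$, then \eqref{eq:cand} gives
\[
|\bv|\le\log_2|b_{j+1}|\le\log_2 m!+(B-m^2)+L\sum_{\bu\in S}(|\bu|+1)\le L\,X(S)-1 .
\]
Thus $X(S\cup\{\bv\})\le(L+1)X(S)$. By \eqref{eq:E}, every reachable $S$ has $X(S)\le EB$.
\end{proof}

\subsection{Prony's method modulo a power of 3}

In this subsection $\nu=\nu_3$, extended to the algebraic closure of the $3$-adic numbers. Congruences are taken in the ring of rationals with denominator prime to $3$. Systems of linear congruences can be solved in polynomial time. We use the identity $\nu(4^e-4^{e'})=1+\nu(e-e')$.

\begin{lemma}\label{lem:vand}
Let $I$ be a nonempty set of at most $m$ integers in $[0,3^\eta)$, and let $\alpha_e\in\Q$ for $e\in I$. Then
\[
\min_{1\le j\le|I|}\nu\Bigl(\sum_{e\in I}\alpha_e4^{ej}\Bigr)\le\min_{e\in I}\nu(\alpha_e)+h .
\]
\end{lemma}

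\begin{proof}
Fix $e\in I$, and combine the $|I|$ sums using the integer coefficients of $z\prod_{e'\ne e}(z-4^{e'})$. The result is $\alpha_e4^e\prod_{e'\ne e}(4^e-4^{e'})$. Each factor of the product has valuation at most $\eta$.
\end{proof}

\begin{lemma}\label{lem:step}
Suppose that $|\bv|<E^2$ for all $\bv\in\Gamma$. Given $S\subseteq\Gamma$ and the values of $f$ and of the $t_\bv$, $\bv\in S$, at $\bp_1,\dots,\bp_{2m}$, one can in polynomial time either compute the expansion of $f$ or find an element of $\Gamma\setminus S$.
\end{lemma}

\begin{proof}
The numbers $e(\bv)$, $\bv\in\Gamma$, are distinct and lie in $[0,3^\eta)$. Each $\bv$ can be read off from the digits of $e(\bv)$ in base $E^2$.

\emph{Step 1: eliminate $S$.} Let $s=|S|$. By Lemma~\ref{lem:minor} we can find rationals $a'_\bv$ such that $g=f-\sum_{\bv\in S}a'_\bv t_\bv$ vanishes at $\bp_1,\dots,\bp_s$. If $g$ vanishes at all $2m$ points, then $g=0$ and we are done. Otherwise write $g=\sum_{\bv\in\Gamma}g_\bv t_\bv$ and put
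\[
\mu=\min_j\nu(g(\bp_j))-h,\qquad \beta_j=3^{-\mu}g(\bp_j),\qquad \alpha_\bv=3^{R\,\rho\cdot\bv-\mu}g_\bv,\qquad \mu_0=\min_\bv\nu(\alpha_\bv).
\]
The $\beta_j$ are known, and $\min_j\nu(\beta_j)=h$. By \eqref{eq:geo}, $\beta_j-\sum_\bv\alpha_\bv\theta_\bv^j$ has valuation at least $\mu_0+R$. Since $R>h$, Lemma~\ref{lem:vand} shows that $\mu_0\le\min_j\nu(\beta_j)\le\mu_0+h$. Hence $0\le\mu_0\le h$, and
\begin{equation}\label{eq:prony}
\beta_j\equiv\sum_{\bv\in\Gamma}\alpha_\bv\theta_\bv^{\,j}\pmod{3^{6h}}\qquad(j\in[2m]).
\end{equation}

Let $\Gamma_r=\{\bv\in\Gamma:\nu(\alpha_\bv)\le r\}$. We claim that $\Gamma_{2h}\not\subseteq S$. Otherwise $\sum_{\bv\in S}\alpha_\bv\theta_\bv^j\equiv\beta_j=0$ modulo $3^{2h+1}$ for $j\le s$. Lemma~\ref{lem:vand} then gives $\nu(\alpha_\bv)>h$ on $S$, and hence on all of $\Gamma$. This contradicts $\mu_0\le h$. It therefore suffices to compute $\Gamma_{2h}$.

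\emph{Step 2: find a recurrence.} Compute a monic $Q=\sum_{i=0}^mQ_iz^i\in\Z[z]$ with
\[
\sum_{i=0}^m Q_i\beta_{j+i}\equiv0\pmod{3^{6h}}\qquad(j\in[m]).
\]
One exists, since $z^{m-|\Gamma|}\prod_\bv(z-\theta_\bv)$ is a solution by \eqref{eq:prony}. For any solution, \eqref{eq:prony} and Lemma~\ref{lem:vand} give $\nu(\alpha_\bv Q(\theta_\bv))\ge5h$ for all $\bv\in\Gamma$. If $\bv\in\Gamma_{3h}$, then $\nu(Q(\theta_\bv))\ge2h\ge m(\eta+1)$. So some root $\zeta$ of $Q$ has $\nu(\theta_\bv-\zeta)\ge\eta+1$.

\emph{Step 3: locate the roots.} For $0\le i\le\eta$, let $I_i$ be the set of integers $e\in[0,3^i)$ such that $\nu(4^e-\zeta)\ge i+1$ for some root $\zeta$ of $Q$. Each root accounts for at most one $e$, so $|I_i|\le m$. If $e\in I_{i+1}$, then $e\bmod3^i\in I_i$.

Membership is easy to test. Let $\theta=4^e\bmod3^{i+1}$. Then $e\in I_i$ exactly when $Q(\theta+3^{i+1}z)$ has a root of nonnegative valuation. By the Newton polygon, this happens exactly when a nonconstant coefficient attains the least valuation among its coefficients. So we can compute $I=I_\eta$ one ternary digit at a time. By Step 2, $I$ contains $e(\bv)$ for all $\bv\in\Gamma_{3h}$.

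\emph{Step 4: discard false roots.} Solve
\[
\sum_{e\in I}\alpha'_e4^{ej}\equiv\beta_j\pmod{3^{3h+1}}\qquad(1\le j\le|I|).
\]
By \eqref{eq:prony}, one solution has $\alpha'_e=\alpha_\bv$ if $e=e(\bv)$ with $\bv\in\Gamma$, and $\alpha'_e=0$ otherwise. By Lemma~\ref{lem:vand}, all solutions agree modulo $3^{2h+1}$. So the $e$ with $\nu(\alpha'_e)\le2h$ are exactly the $e(\bv)$ with $\bv\in\Gamma_{2h}$.
\end{proof}

\subsection{The algorithm}

\begin{theorem}\label{thm:tri}
Let $(t_\bv)$ be triangular. Given an oracle that evaluates the $t_\bv$, the expansion of $f$ can be computed deterministically from $f(\bp_1),\dots,f(\bp_{2m})$, in time $\poly(n,m,\max_{\bv\in\Gamma}|\bv|,\log\|\ba\|)$.
\end{theorem}

\begin{proof}
The algorithm has two branches, according to the length of the data.
\begin{description}
\item[Short data, $B\le E$.] Start with $S=\emptyset$. Apply Lemma~\ref{lem:step}. If it returns a code $\bv$, add $\bv$ to $S$, obtain the values $t_\bv(\bp_j)$ from the oracle, and repeat.
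\item[Long data, $B>E$.] Enumerate the reachable sets $S$. For each, test whether some rational combination of the $t_\bv$, $\bv\in S$, agrees with $f$ at all $2m$ points. Output the first combination found.
\end{description}
In the first branch, Lemma~\ref{lem:reach} gives $|\bv|<EB\le E^2$ on $\Gamma$, so Lemma~\ref{lem:step} applies. There are at most $m+1$ rounds, and the oracle is used only for elements of $\Gamma$.

In the second branch, the test succeeds for $S=\Gamma$, which is reachable. Any combination that passes the test differs from $f$ by at most $2m$ terms, so it equals $f$ by Lemma~\ref{lem:minor}. By \eqref{eq:E} the search tree has at most $(m+1)E<(m+1)B$ nodes, and the candidates at a node come from at most $E<B$ linear systems. Every code that occurs has weight less than $EB<B^2$. So this branch takes time $\poly(n,m,B)$.

Finally, $B\le m^2+\log_2\|\ba\|+L(\max_{\bv\in\Gamma}|\bv|+1)+1$.
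\end{proof}

\section{The query complexity of Schubert interpolation}\label{sec:opt}

Values of known size can be packed into one.

\begin{lemma}\label{lem:pack}
Given $\bq_1,\dots,\bq_r\in\N^n$ and a positive integer $H$, one can compute in polynomial time a point $\bq\in\N^n$ with the following property. If $g\in\Z[\bx]$ and $|g(\bq_j)|\le H$ for all $j$, then all the $g(\bq_j)$ can be computed from $g(\bq)$ in polynomial time.
\end{lemma}

\begin{proof}
Let $M_j$ be the least power of the $j$th prime that exceeds $2H$. Choose $\bq\equiv\bq_j\pmod{M_j}$ for all $j$. Then $g(\bq)\equiv g(\bq_j)\pmod{M_j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The Schubert basis is triangular by Fact~\ref{fact:schub}, and $\max_{\bv\in\Gamma}|\bv|=\deg f$. Apply Theorem~\ref{thm:tri}. With short data, the oracle is needed only for the values $Y_\bv(\bp_j)$ with $\bv\in\Gamma$. These are at most $2^{L(|\bv|+1)}$, so by Lemma~\ref{lem:pack} one call for each $\bv$ suffices. With long data, $n!\le E<B$ by \eqref{eq:E}. Then Lemma~\ref{lem:eval}(2) replaces the oracle altogether.
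\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:queries}]
\emph{Upper bounds.} Theorem~\ref{thm:main} gives the nonadaptive bound. For the adaptive bound, query $\bp_1,\dots,\bp_m$, and let $A$ be the largest absolute value of the answers. The determinant $\Delta_1(\Gamma)$ is a nonzero integer by Lemma~\ref{lem:minor}. So Cramer's rule gives $|a_\bv|\le m!\,A\,2^{mL(d+1)}$ for all $\bv$. This yields a known bound, of polynomial bit length, on all $|f(\bp_j)|$. By Lemma~\ref{lem:pack}, one more query reveals all $2m$ values.

\emph{Lower bounds.} Given $2m-1$ points, some nonzero integer combination of $2m$ Schubert polynomials of degree at most $d$ vanishes at all of them. Write it as $g_1-g_2$ with both $g_i$ $m$-sparse. The points do not distinguish $g_1$ from $g_2$.

Now consider an adaptive algorithm with $m$ queries. Answer $0$ to the first $m-1$, and let $\bq$ be the last query. Fix $m+1$ codes in $V_{n,d}$. Some nonzero $g_1$, supported on $m$ of them, vanishes at the first $m-1$ queries. Choose $\bu$ in its support. Some nonzero $g_2$, supported on the $m$ codes other than $\bu$, also vanishes there. If $g_1(\bq)=0$, then $g_1$ and $0$ produce the same answers. Otherwise $g_2(\bq)\,g_1$ and $g_1(\bq)\,g_2$ are distinct $m$-sparse polynomials that produce the same answers.
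\end{proof}

\section{Interpolation without an oracle}\label{sec:free}

\subsection{Initial terms}

The \emph{initial terms} of $g$ are its terms $a_\bv Y_\bv$ with $\rho\cdot\bv$ least. They can be found without evaluating any Schubert polynomial.

\begin{lemma}\label{lem:init}
There is an explicit set $\Omega\subseteq\N^n$ of $2m(nd+1)$ points, each with distinct coordinates and of polynomial bit length, with the following property. Let $g$ be a rational combination of at most $m$ Schubert polynomials of degree at most $d$. From the values of $g$ on $\Omega$ one can decide in polynomial time whether $g=0$, and otherwise compute its initial terms.
\end{lemma}

\begin{proof}
Let $\pi_1>\dots>\pi_n$ be the first $n$ primes. For $j\in[2m]$ put
\[
G_j(z)=g(\pi_1^jz^{\rho_1},\dots,\pi_n^jz^{\rho_n}).
\]
This has degree at most $nd$, so its values at $z=1,\dots,nd+1$ determine it. These evaluations define $\Omega$.

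Suppose $g\ne0$, and let $e$ be the least value of $\rho\cdot\bv$ on its support. By \eqref{eq:lead}, every $G_j$ is divisible by $z^e$. The coefficient of $z^e$ in $G_j$ is the value of $\sum_{\rho\cdot\bv=e}a_\bv\bx^\bv$ at $(\pi_1^j,\dots,\pi_n^j)$. These values are not all zero, by the Vandermonde determinant, so we can identify $e$. A polynomial with at most $m$ monomials is recovered from its values at these $2m$ points by the algorithm of \cite{BT88}.
\end{proof}

\subsection{Almost all supports}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
Let $N=n+d+1$. Let $W=2^\lambda$ be the least power of two that is at least $4m^2N^4/\epsilon$.

\emph{A product distribution.} Put $q=d/N$. Call a code \emph{geometric} if its entries are independent, each equal to $x\in\N$ with probability $(1-q)q^x$. Add one more such entry and condition on the total being $d$. Then the code is uniform on $V_{n,d}$. The conditioning event has probability
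\[
\binom{n+d}{d}q^d(1-q)^{n+1}=\frac{n+1}{N}\binom Ndq^d(1-q)^{N-d}\ge\frac{n+1}{N(N+1)}\ge\frac1{N^2},
\]
since $d$ is a mode of the binomial distribution with parameters $N$ and $q$. So any event is at most $2N^4$ times as likely for a uniform pair of distinct elements of $V_{n,d}$ as for two independent geometric codes.

\emph{Isolation.} Suppose we can list a family $\mathcal F\subseteq S_n$ of $\poly(W)$ permutations, each lying in a Young subgroup of order $\poly(W)$. Suppose also that every code $\bu$ is assigned some $\sigma_\bu\in\mathcal F$ with $\Inv(\sigma_\bu)\subseteq\Inv\perm{\bu}$, in such a way that
\begin{equation}\label{eq:iso}
\Pr\bigl[\Inv(\sigma_\bu)\subseteq\Inv\perm{\bv}\bigr]\le2/W
\end{equation}
for independent geometric $\bu$ and $\bv$. The algorithm is then as follows.
\begin{quote}
For each $\sigma\in\mathcal F$, compute the initial terms of $\partial_\sigma f$ by Lemmas~\ref{lem:eval}(1) and~\ref{lem:init}. For each term $aY_w$ found, output $aY_{w\sigma}$, omitting repetitions.
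\end{quote}
By Fact~\ref{fact:schub}(2), $\partial_\sigma f$ is $m$-sparse and every output is a term of $f$. Now let $\Gamma$ be a uniform $m$-element subset of $V_{n,d}$. Except with probability $m^2\cdot2N^4\cdot2/W\le\epsilon$, no distinct $\bu,\bv\in\Gamma$ have $\Inv(\sigma_\bu)\subseteq\Inv\perm{\bv}$. For such $\Gamma$, let $a_\bu Y_\bu$ be a term of an $f$ supported in $\Gamma$. It is the only term that survives $\partial_{\sigma_\bu}$, so it is output.

It remains to construct $\mathcal F$, or else to show that one of $2^d$, $|V_{n,d}|$ and $n!$ is $\poly(W)$. In the second situation, Lemma~\ref{lem:eval}(2) computes the values $Y_\bv(\bp_j)$ needed in Theorem~\ref{thm:main}, and we recover every $f$.

\emph{Case 1: $d\le100\lambda$.} Then $2^d\le W^{100}$.

\emph{Case 2: $n,d>100\lambda$.} For a geometric code, the odd positions below $n$ are descents independently, each with probability
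\[
p=\frac{q}{1+q}=\frac d{2d+n+1}<\frac12 .
\]
Let $k$ be least with $p^k\le1/W$, so that $k\le\lambda$. Put $M=\lceil8\lambda/p\rceil$. Since $p\lfloor n/2\rfloor\ge\min(n,d)/12>8\lambda$, we have $2M\le n$.

Let $\mathcal F$ consist of the identity and all products of $k$ distinct elements of $\{s_1,s_3,\dots,s_{2M-1}\}$. Each lies in a Young subgroup of order $2^k\le W$. Moreover
\[
\binom Mk\le p^{-k}(1+p)^M\le (W/p)\,e^{8\lambda+1}=\poly(W).
\]
Let $\sigma_\bu$ be the product of the $s_i$ at the first $k$ descents of $\perm{\bu}$ among $1,3,\dots,2M-1$. If there are fewer than $k$ such descents, let it be the identity. The expected number of these descents is at least $8\lambda$. By the Chernoff bound, there are fewer than $k$ with probability at most $e^{-\lambda}\le1/W$. Otherwise $\perm{\bv}$ has the same $k$ descents with probability $p^k\le1/W$. This proves \eqref{eq:iso}.

\emph{Case 3: $n\le100\lambda$.} Let $b$ be the least integer with $b\ge1024$ and $b^n\ge W^4$. Then $b^n\le\max(1024^n,2^nW^4)=\poly(W)$. Put $K=b^3$. If $n<K$, then $n!\le K^n=\poly(W)$. If $1-q>b^{-4}$, then
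\[
|V_{n,d}|\le\binom N{n+1}\le\Bigl(\frac{e}{1-q}\Bigr)^{n+1}\le(eb^4)^{2n}=\poly(W).
\]
So assume $n\ge K$ and $1-q\le b^{-4}$. A geometric entry then takes each value with probability at most $b^{-4}$.

Choose $\lfloor n/K\rfloor$ disjoint \emph{windows} of $K$ consecutive positions in $[n]$. They cover at least $n/2$ positions. Let $\mathcal F$ be the Young subgroup that permutes each window. Its order is at most $K^n=\poly(W)$. Let $\sigma_\bu\in\mathcal F$ have as its inversions the inversions of $\perm{\bu}$ that lie within a window.

For $x\in\N$ define the level $\lev(x)=1+\lfloor b\Pr[v_1<x]\rfloor\in[b]$. Each level has probability at most $1/b+b^{-4}\le2/b$. If $\lev(x)\ge\lev(y)+2$, then $\Pr[y\le v_1<x]>1/b$, and so $x-y>K$.

Fix a window, and cut it into $b$ consecutive runs of length $b^2$. A position $i$ in the $r$th run \emph{occupies} the cell $(r,\lev(u_i),\lev(v_i))\in[b]^3$. Suppose that $\Inv(\sigma_\bu)\subseteq\Inv\perm{\bv}$. We claim that no two occupied cells differ by a positive multiple of $(1,-2,1)$. Such cells would give positions $i<j$ in the window with $u_i>u_j+K$ and $v_i<v_j$. By \eqref{eq:code}, $(i,j)$ would be an inversion of $\sigma_\bu$ but not of $\perm{\bv}$. The cube $[b]^3$ is covered by at most $4b^2$ lines in this direction. So at most $4b^2$ cells are occupied.

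Fix a set $O$ of at most $4b^2$ cells, of which $o_r$ have first coordinate $r$. By the AM--GM inequality, the probability that all occupied cells lie in $O$ is at most
\[
\prod_{r=1}^b\Bigl(\frac{4o_r}{b^2}\Bigr)^{b^2}\le\Bigl(\frac{16}b\Bigr)^K .
\]
There are at most $2^K$ sets $O$. So the window occupies at most $4b^2$ cells with probability at most $(32/b)^K\le b^{-K/2}$. This event depends only on the entries of $\bu$ and $\bv$ in the window, so the windows are independent. The probability in \eqref{eq:iso} is therefore at most $b^{-n/4}\le1/W$.
\end{proof}

\subsection{Almost all coefficients}

\begin{proof}[Proof of Theorem~\ref{thm:coeff}]
Take $\Omega$ from Lemma~\ref{lem:init}, and let $r=|\Omega|$. Let $A$ be the unknown $\Omega\times\Gamma$ matrix of values of the $Y_\bv$. Its columns are independent by Lemma~\ref{lem:init}. Its entries are bounded by a known integer $U=2^{\poly(n,d,m)}$. The black box gives $\bb=A\ba$. Consider the lattices
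\[
\Lambda_0=\{\bz\in\Z^r:A^{\mathsf T}\bz=0\}\ \subseteq\ \Lambda=\{\bz\in\Z^r:\bz\cdot\bb=0\}.
\]
By Cramer's rule, $\Lambda_0$ contains $r-|\Gamma|$ independent vectors of length at most $Z_0=r\,m!\,U^m$. Compute an LLL-reduced basis of $\Lambda$. If a lattice of rank at most $r$ contains $t$ independent vectors of length at most $Z_0$, then the first $t$ vectors of a reduced basis have length at most $Z=2^rZ_0$ \cite[Proposition 1.12]{LLL}. So at least $r-|\Gamma|$ of our basis vectors have length at most $Z$.

A fixed $\bz\in\Z^r\setminus\Lambda_0$ satisfies $(A^{\mathsf T}\bz)\cdot\ba=0$ for at most a $1/H$ fraction of the vectors $\ba$. Choose the polynomial $\kappa$ so that $2^\kappa\ge(2Z+1)^r$. Then, outside a $2^\kappa/H$ fraction of the $\ba$, every vector of $\Lambda$ of length at most $Z$ lies in $\Lambda_0$. In that case the basis vectors of length at most $Z$ span the same rational space as $\Lambda_0$. Its orthogonal complement is the column space of $A$.

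We thus know the restriction to $\Omega$ of the space spanned by the $Y_\bv$, $\bv\in\Gamma$. Fix $0\le e\le nd$. By the proof of Lemma~\ref{lem:init}, the elements of this space for which every $G_j$ is divisible by $z^e$ form the span of the $Y_\bv$ with $\bv\in\Gamma$ and $\rho\cdot\bv\ge e$. Compute the values on $\Omega$ of a basis of this subspace, and find the initial terms of each basis element. All codes found lie in $\Gamma$. Each $\bv\in\Gamma$ with $\rho\cdot\bv=e$ occurs in some basis element, and it is initial there. So the union over all $e$ is $\Gamma$. On the exceptional inputs we stop the algorithm at its time bound.
\end{proof}

\section{Double Schubert polynomials need no oracle}\label{sec:double}

We use the following standard properties \cite{Mac,Knu}. For a permutation $u$, write $\by_u=(y_{u(1)},y_{u(2)},\dots)$.

\begin{fact}\label{fact:double}
\begin{enumerate}
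\item $Y_w(\bx;\by)$ is homogeneous of degree $|w|$, and $Y_w(\bx;0)=Y_w(\bx)$. If the code of $w$ lies in $\N^n$, the only $x$-variables that occur are $x_1,\dots,x_n$.
\item The $Y_w(\bx;\by)$ with $w\in S_N$ form a basis of the $\Z[\by]$-module spanned by the monomials $\bx^\bu$ with $u_i\le N-i$ for $i\in[N]$.
\item $Y_w(\by_u;\by)=0$ unless $u=w$ or $|u|>|w|$. Moreover
\[
Y_w(\by_w;\by)=\prod_{(i,j)\in\Inv(w)}(y_{w(i)}-y_{w(j)}).
\]
\end{enumerate}
\end{fact}

Put $N=n+d$, so that $\perm{\bv}\in S_N$ for all $\bv\in V_{n,d}$. Let $1\le k\le n$ and $\bc\in V_{k,d}$, and let $\alpha_1,\dots,\alpha_k$ be the first $k$ values of $\perm{\bc}$. Let $\Phi_\bc$ be the following linear operation. Substitute $x_i=y_{\alpha_i}=iz$ for $i\le k$, set the other $y$-variables to $0$, and take the coefficient of $z^{|\bc|}$.

\begin{lemma}\label{lem:prefix}
There is a nonzero integer $\gamma_\bc$, computable in polynomial time, such that for all $\bv\in V_{n,d}$,
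\[
\Phi_\bc\,Y_\bv(\bx;\by)=
\begin{cases}
\gamma_\bc\,Y_{(v_{k+1},\dots,v_n)}(x_{k+1},\dots,x_n)&\text{if }(v_1,\dots,v_k)=\bc,\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $w=\perm{\bv}$ and $\bx'=(x_{k+1},\dots,x_N)$. Let $\by'$ list, in order, the variables among $y_1,\dots,y_N$ other than the $y_{\alpha_i}$. For $\pi\in S_{N-k}$, let $\hat\pi\in S_N$ be the permutation whose code is $\bc$ followed by the code of $\pi$. Then $|\hat\pi|=|\bc|+|\pi|$ and $\by_{\hat\pi}=(y_{\alpha_1},\dots,y_{\alpha_k},\by'_\pi)$. By Fact~\ref{fact:double}(2),
\[
Y_w(y_{\alpha_1},\dots,y_{\alpha_k},\bx';\by)=\sum_{\pi\in S_{N-k}}g_\pi(\by)\,Y_\pi(\bx';\by'),
\]
where $g_\pi$ is homogeneous of degree $|w|-|\pi|$.

Suppose that $g_{\pi'}=0$ for all $\pi'$ shorter than $\pi$. Setting $\bx'=\by'_\pi$ and using Fact~\ref{fact:double}(3) gives
\begin{equation}\label{eq:loc}
Y_w(\by_{\hat\pi};\by)=g_\pi(\by)\,Y_\pi(\by'_\pi;\by'),\qquad Y_\pi(\by'_\pi;\by')\ne0 .
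\end{equation}
By induction on $|\pi|$, it follows that $g_\pi=0$ whenever $|\hat\pi|<|w|$. So \eqref{eq:loc} also applies when $|\hat\pi|=|w|$, that is, when $g_\pi$ has degree $|\bc|$. In that case $g_\pi=0$ unless $\hat\pi=w$. If $\hat\pi=w$, then
\[
g_\pi=\prod_{i\le k}\ \prod_{\substack{a<\alpha_i\\ a\notin\{\alpha_1,\dots,\alpha_{i-1}\}}}(y_{\alpha_i}-y_a).
\]

Now set $y_{\alpha_i}=iz$ and $\by'=0$. Each $g_\pi$ becomes a multiple of $z^{|w|-|\pi|}$, and $Y_\pi(\bx';\by')$ becomes $Y_\pi(\bx')$. So only a $\pi$ with $\hat\pi=w$ contributes to the coefficient of $z^{|\bc|}$. Each factor of the last product becomes a nonzero multiple of $z$. The product becomes $\gamma_\bc z^{|\bc|}$, which defines $\gamma_\bc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:double}]
A value of $\Phi_\bc f$ is obtained from $d+1$ queries, by interpolating in $z$. By Lemma~\ref{lem:prefix}, $\Phi_\bc f$ is $m$-sparse in the ordinary Schubert basis of $\Z[x_{k+1},\dots,x_n]$. It is nonzero exactly when $\bc$ is a prefix of the code of a term of $f$. Lemma~\ref{lem:init} decides this when $k<n$. When $k=n$, the polynomial $\Phi_\bc f$ is the constant $\gamma_\bc a_\bc$.

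For $k=1,\dots,n$, list the prefixes of length $k$ by testing the at most $d+1$ extensions of each prefix of length $k-1$. There are at most $m$ prefixes of each length, so at most $nm(d+1)$ tests are made. The last round gives the support and the coefficients.
\end{proof}

\end{document}
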